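\documentclass[11pt]{amsart}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath,enumitem,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\HL}{\mathcal{H}_L}
\newcommand{\SY}{\mathcal{SY}_L}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\gp}[2]{\underline{\mathbf{#1}}_{\mathrm{#2}}}
\setenumerate{label=(\alph*)}

\title{Homological Lagrangian monodromy via the Jacobian ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

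\begin{document}

\begin{abstract}
Augustynowicz, Smith, and Wornbard classified, up to some undecided cases, the groups through which Hamiltonian diffeomorphisms can act on the homology of a monotone Lagrangian $2$-torus. We give a simpler proof of their theorem. We show that in every dimension the monodromy group acts trivially on the integral Jacobian ring of the superpotential, and deduce the classification by elementary divisibility arguments. The Clifford algebras, continuation elements, changes of characteristic, and cyclotomic polynomials of the original proof are not needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Homological Lagrangian monodromy}

Let $L$ be a Lagrangian $n$-torus in a symplectic manifold $(X,\omega)$, and write $\Lambda = H_1(L;\ZZ)$. A Hamiltonian diffeomorphism of $X$ that maps $L$ to itself induces an automorphism of $\Lambda$. These automorphisms form the \emph{homological Lagrangian monodromy group} $\HL \subset \GL(\Lambda)$. The earlier work closest to this paper is as follows.
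\begin{itemize}
\item Chekanov \cite{Chekanov} and Yau \cite{Yau} determined the monodromy of product and Chekanov tori, in $\CC^n$ and $\CC^2$ respectively.
\item Hu--Lalonde--Leclercq \cite{HLL} proved that weakly exact Lagrangians have trivial homological monodromy.
\item Ono \cite[Section 5]{Ono} computed $\HL$ for the product of equators in $S^2\times S^2$. His obstruction is that monodromy must fix the local systems with non-zero Floer cohomology.
\item Augustynowicz--Smith--Wornbard \cite{ASW} studied arbitrary monotone tori. They proved a classification theorem for $n=2$, and computed $\HL$ for monotone toric fibres.
\item Brendel \cite{Brendel} treated toric fibres without assuming monotonicity, using symmetric probes, and gave a second proof of the toric computation of $\HL$.
\end{itemize}

Our main aim is a short proof of the classification theorem of \cite{ASW}, which is Theorem~\ref{thmClass} below. We also prove the general and toric results on which it depends, and shorten two of its companions. No result of \cite{ASW} is used as an input.

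\begin{remark}
Our standing assumptions are those of \cite{ASW}. The torus $L$ is \emph{monotone}: its Maslov class is a positive multiple of $[\omega]$ in $H^2(X,L;\RR)$. Either $X$ is compact, or we fix a class of almost complex structures for which holomorphic curves are confined to compact sets. Let $\SY\subset\GL(\Lambda)$ be the group induced by the symplectomorphisms that preserve both $L$ and this class. Hamiltonians can be cut off away from the trace of $L$, so $\HL\subset\SY$.
\end{remark}

\subsection{Main results}

For $\beta\in H_2(X,L)$ let $n_\beta$ be the signed count of Maslov index $2$ holomorphic discs in class $\beta$ through a point of $L$ (see Section~\ref{sscDiscs}). Put $B_1=\{\partial\beta : n_\beta\neq0\}\subset\Lambda$, and let $r$ be the rank of its span. The \emph{superpotential} and its logarithmic derivatives are the elements
\[
W=\sum_\beta n_\beta z^{\partial\beta}=\sum_{\gamma\in\Lambda}w_\gamma z^\gamma
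\qquad\text{and}\qquad
\partial_vW=\sum_{\gamma\in\Lambda}\langle v,\gamma\rangle\, w_\gamma z^\gamma \quad (v\in H^1(L;\ZZ))
\]
of the group ring $\ZZ[\Lambda]$. Let $I$ be the ideal generated by the $\partial_vW$, so that $\ZZ[\Lambda]/I$ is the integral \emph{Jacobian ring}. We use Floer cohomology only once, to show that $\HL$ acts trivially on this ring.

\begin{mainthm}\label{thmJac}
For all $g\in\HL$ and $\gamma\in\Lambda$ we have $z^{g\gamma}-z^\gamma\in I$.
\end{mainthm}

This is the universal form of Ono's obstruction. A version for critical points of $W$ with values in a subring of a finite-dimensional algebra over a field is \cite[Lemma 2.6]{ASW}, and our proof follows the same outline, with a Noetherian argument replacing a dimension count. Floer theory with coefficients in rings of functions on the space of local systems is also familiar; see \cite{BCEnum,SmithSummands}. The new step is to apply the obstruction over the whole integral Jacobian ring, where it becomes a statement about divisibility of Laurent polynomials.

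The next two results are ingredients of the classification.

\begin{mainthm}[{\cite[Theorem 1]{ASW}}]\label{thmGeneral}
The group $\SY$ permutes $B_1$. If $r=n$ then this action is faithful, so $\SY$ and $\HL$ are finite. If $r=0$ then $\HL$ is trivial.
\end{mainthm}

\begin{mainthm}[{\cite[Theorem 2]{ASW}}]\label{thmToric}
Let $L$ be a monotone toric fibre, let $\nu_1,\dots,\nu_N\in\Lambda$ be the primitive inward normals to the facets of the moment polytope, and let $K\subset\ZZ^N$ be the lattice of linear relations among them. Then $\SY$ is the group of permutations of the $\nu_j$ that preserve $K$, and $\HL$ is the subgroup that fixes $K$ pointwise.
\end{mainthm}

To state the classification we need the $13$ conjugacy classes of finite subgroups of $\GL(2,\ZZ)$ \cite[Chapter IX]{Newman}, which we name as in \cite{ASW}. Put $\zeta=e^{2\pi i/3}$. Let $\gp{k}{}$ be the group of $k$th roots of unity, acting by multiplication on $\ZZ[i]$ for $k=1,2,4$ and on $\ZZ[\zeta]$ for $k=3,6$. The other eight groups are obtained from these by adjoining a reflection:
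\[
u\mapsto\bar u \ \text{ for } \gp{1}{f},\ \gp{2}{f},\ \gp{3}{v},\ \gp{4}{d},\ \gp{6}{d};
\qquad u\mapsto i\bar u \ \text{ for } \gp{1}{t},\ \gp{2}{t};
\qquad u\mapsto-\bar u \ \text{ for } \gp{3}{e}.
\]

\begin{mainthm}[{\cite[Theorem 4 and Proposition 5.2]{ASW}}]\label{thmClass}
Suppose $n=2$.
\begin{enumerate}
\item\label{rk0} If $r=0$ then $\HL$ is trivial.
\item\label{rk1} If $r=1$ then either $\HL$ is trivial, or there are a basis $\gamma_1,\gamma_2$ of $\Lambda$ and an integer $a$ such that, with $x=z^{\gamma_1}$, one of the following holds:
\begin{align*}
W&=a\pm x &&\text{and}& \HL&\subset\left\{\begin{pmatrix}1&\ZZ\\0&\pm1\end{pmatrix}\right\},\\
W&=a\pm(x+x^{-1}) &&\text{and}& \HL&\subset\left\{\begin{pmatrix}\pm1&2\ZZ\\0&1\end{pmatrix}\right\},\\
W&=a\pm(x-x^{-1}) &&\text{and}& \HL&\subset\left\{\begin{pmatrix}1&4\ZZ\\0&1\end{pmatrix}\right\}.
\end{align*}
\item\label{rk2} If $r=2$ then $\HL$ is finite. The six groups $\gp{2}{t}$, $\gp{3}{e}$, $\gp{4}{}$, $\gp{4}{d}$, $\gp{6}{}$, $\gp{6}{d}$ never occur. The five groups $\gp{1}{}$, $\gp{1}{f}$, $\gp{1}{t}$, $\gp{2}{f}$, $\gp{3}{v}$ occur for monotone toric fibres, and the two groups $\gp{2}{}$, $\gp{3}{}$ do not occur for monotone toric fibres.
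\end{enumerate}
\end{mainthm}

Whether $\gp{2}{}$ and $\gp{3}{}$ occur for other tori is left open in \cite{ASW}, and here too.

Most of the saving is in part \ref{rk1}. The original proof separates cases according to the complex critical points of $W$ and the types of element in $\HL$. It identifies Floer cohomology with a Clifford algebra, and realises monodromy as conjugation by a continuation element, in order to show that $W'$ has simple roots. It then factors $W'$ into cyclotomic polynomials, and controls the leading coefficient by passing to positive characteristic. In our proof, Theorem~\ref{thmJac} says that $xW'(x)$ divides a binomial, and it only remains to look at the highest and lowest coefficients.

Finally we reprove two companion results, the first without the flux computation of \cite{ASW} and the second without tables of crystallographic groups.

\begin{mainthm}[{\cite[Theorem 5]{ASW}}]\label{thmExamples}
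For the product of the equator and the zero section in $\CP^1\times T^*S^1$ we have $W=x+x^{-1}$, and $\HL$ is the whole of the second group in Theorem~\ref{thmClass}\ref{rk1}. For the product of the unit circle and the zero section in $\CC\times T^*S^1$ we have $W=x$, and $\HL$ is trivial.
\end{mainthm}

\begin{mainthm}[{\cite[Theorem 6]{ASW}}]\label{thmThree}
If $n=3$ and $\HL$ is finite, then $\HL$ embeds in $S_4$, $S_3\times S_2$, or $S_2^3$.
\end{mainthm}

The remaining result, \cite[Theorem 3]{ASW}, is already deduced there in a few lines from the first assertion of Theorem~\ref{thmGeneral}, and we do not discuss it.

\subsection{Structure of the paper}

Section~\ref{secGeneral} states the standard Floer theory that we need and proves Theorems~\ref{thmJac} and~\ref{thmGeneral}. Theorem~\ref{thmToric} is proved in Section~\ref{secToric}, and Theorem~\ref{thmClass} in Section~\ref{secClass}. Sections~\ref{secExamples} and~\ref{secHigher}, which are not needed for the classification, contain Theorems~\ref{thmExamples} and~\ref{thmThree}.

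\section{General considerations}\label{secGeneral}

\subsection{Index $2$ disc counts}\label{sscDiscs}

Let $\beta$ have Maslov index $2$. For generic $J$, the $J$-holomorphic discs in class $\beta$ with one boundary marked point form a closed $n$-manifold, which a spin structure orients relative to $L$ \cite[Chapter 8]{FOOO}. We always use the \emph{standard} spin structure $\mathfrak{s}$, defined by the translation-invariant framing of $L\cong\RR^n/\ZZ^n$. The number $n_\beta$ is the degree of the evaluation map to $L$, and is set to zero for classes of other Maslov indices. It depends neither on $J$ nor on the orientation of $L$, and it vanishes for all but finitely many $\beta$; see \cite[Section 3.3]{BCEnum} and \cite[Section 2.2]{SmithSym}.

The following is \cite[Lemma 2.2]{ASW}. The idea of using Wu's theorem is credited there to Randal-Williams.

\begin{lemma}\label{lemInv}
Every diffeomorphism of $L$ preserves $\mathfrak{s}$. If $\phi$ is a symplectomorphism as in the definition of $\SY$, then $n_{\phi_*\beta}=n_\beta$ for all $\beta$. In particular $\SY$ preserves $B_1$ and $W$.
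\end{lemma}

\begin{proof}
A linear automorphism of $\RR^n/\ZZ^n$ changes the framing by a constant matrix, so preserves $\mathfrak{s}$. It therefore suffices to consider a diffeomorphism $\psi$ homotopic to the identity. Its mapping torus is homotopy equivalent to $T^{n+1}$. Stiefel--Whitney classes of closed manifolds are homotopy invariants \cite[\S11]{MS}, so the mapping torus is spin, and hence $\psi$ preserves some spin structure on $L$. Spin structures form a torsor for $H^1(L;\ZZ/2)$, on which $\psi$ acts trivially, so $\psi$ preserves them all.

Consequently $\phi$ carries the $J$-holomorphic discs in class $\beta$ to the $\phi_*J$-holomorphic discs in class $\phi_*\beta$, respecting signs.
\end{proof}

\subsection{Floer theory of monotone tori}

Let $R$ be a commutative ring, and let $\rho,\rho'\colon\Lambda\to R^\times$ be rank $1$ local systems with $W(\rho)=W(\rho')$. Fix a perfect Morse function on $L$, so that there are $2^n$ critical points, exactly one of which has index $0$. The Floer cohomology $HF(\rho,\rho')$ of $(L,\rho)$ and $(L,\rho')$ is computed by the \emph{pearl complex} $C(\rho,\rho')$, which is the free $R$-module on the critical points. We use three standard properties.
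\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The differential is a sum $d=d_0+d_1+\cdots$, where $d_k$ changes the Morse index by $1-2k$, and $d_0$ is the Morse differential computing $H^*(L;\Hom(\rho,\rho'))$.
\item\label{F2} If $\rho'=\rho$ then $d_0=0$, so the underlying module is $H^*(L;R)$. For $v\in H^1(L;\ZZ)$ we have $d_1v=\pm(\partial_vW)(\rho)\cdot1$. There is a product on $C(\rho,\rho)$ that satisfies the Leibniz rule and agrees with the cup product up to terms of lower index.
\item\label{F3} If a Hamiltonian diffeomorphism $\phi$ preserves $L$ and $\mathfrak{s}$, then $HF(\rho,\phi_*\rho)\cong HF(\rho,\rho)$ as ungraded $R$-modules.
\end{enumerate}
The complex, its product, and the comparison with Floer cohomology are constructed in \cite[Sections 5.1, 5.2, 5.6]{BCQS}. Signs are treated in \cite[Appendix A]{BCEnum} and \cite{Zapolsky}, and local systems in \cite[Section 2]{SmithSym} and \cite[Section 2.4]{Konstantinov}. The formula for $d_1v$ is in \cite[Section 3.3]{BCEnum}, and \ref{F3} is the usual Hamiltonian invariance of Floer cohomology. All the maps involved are signed counts weighted by parallel transport, so no hypothesis on $R$ is required.

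\subsection{Proof of Theorem~\ref{thmJac}}

Take $R=\ZZ[\Lambda]/I$, and let $\rho$ be the tautological local system $\gamma\mapsto z^\gamma$. Given $g\in\HL$, put $\rho'=\rho\circ g$. We must show that $\rho'=\rho$. By Lemma~\ref{lemInv} we have $W(\rho')=W(\rho)$, so $C(\rho,\rho')$ is defined.

First, the differential on $C(\rho,\rho)$ vanishes. It kills the elements of index $0$ and $1$ by \ref{F1} and \ref{F2}, because every $\partial_vW$ is zero in $R$. The cohomology ring of a torus is generated in degree $1$, so an element of index $k\geq2$ is, up to terms of lower index, a sum of products of elements of indices $1$ and $k-1$. The claim follows from the Leibniz rule by induction on $k$. Thus $HF(\rho,\rho)\cong R^{2^n}$. Applying \ref{F3} and Lemma~\ref{lemInv} to a Hamiltonian diffeomorphism inducing $g^{-1}$, we get $HF(\rho,\rho')\cong R^{2^n}$.

Next, the differential $d$ on $M=C(\rho,\rho')\cong R^{2^n}$ also vanishes. Indeed, its cohomology is free and isomorphic to $M$, so $\ker d\cong M\oplus\im d$. Hence $M$ contains a submodule $M_1\oplus P_1$ with $M_1\cong M$ and $P_1\cong\im d$. Repeating this inside $M_1$, and so on, gives a chain
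\[
P_1\subset P_1\oplus P_2\subset P_1\oplus P_2\oplus P_3\subset\cdots
\]
of submodules of $M$, with each $P_j\cong\im d$. Since $R$ is Noetherian the chain stabilises, so $\im d=0$.

In particular $d_0=0$, so $H^0(L;\Hom(\rho,\rho'))\cong R$ by \ref{F1}. But this module consists of monodromy-invariant sections, so it is annihilated by each $\rho'(\gamma)-\rho(\gamma)$. Therefore $\rho'=\rho$.\qed

\subsection{Proof of Theorem~\ref{thmGeneral}}

By Lemma~\ref{lemInv}, $\SY$ permutes the finite set $B_1$. If $r=n$ then $B_1$ spans $\Lambda\otimes\QQ$, so the action is faithful. If $r=0$ then $W$ is constant and $I=0$, so Theorem~\ref{thmJac} gives $g\gamma=\gamma$ for all $g\in\HL$ and $\gamma\in\Lambda$.\qed

\subsection{Elements without fixed vectors}

We record one more consequence of Theorem~\ref{thmJac}. It is a lattice form of a special case of \cite[Corollary 4.5]{ASW}.

\begin{lemma}\label{lemCoset}
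If $h\in\HL$ fixes no non-zero vector, then $(g-1)\Lambda\subset(h-1)\Lambda$ for every $g\in\HL$.
\end{lemma}

\begin{proof}
Let $\kappa$ be a coset of $(h-1)\Lambda$. Since $h$ preserves $\kappa$ and $W$, it fixes the vector $\sum_{\gamma\in\kappa}w_\gamma\gamma$, which must therefore be zero. Pairing with $v$, we see that each $\partial_vW$ maps to zero in $\ZZ[\Lambda/(h-1)\Lambda]$. By Theorem~\ref{thmJac} so does $z^{g\gamma}-z^\gamma$, which means that $g\gamma$ and $\gamma$ lie in the same coset.
\end{proof}

\section{Monotone toric fibres}\label{secToric}

The argument in this section is that of \cite[Section 3]{ASW}, in condensed form.

\subsection{Toric geometry background}

Let $\Delta=\{p:\langle p,\nu_j\rangle\geq-\lambda\text{ for }j=1,\dots,N\}$, with $\lambda>0$, be a Delzant polytope with $N$ facets. It may be non-compact, provided that it has a vertex. Let $T_K\subset\mathrm{U}(1)^N$ be the subtorus with Lie algebra $K\otimes\RR$. The associated toric manifold is
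\[
X=Z/T_K,\qquad\text{where}\quad Z=\Big\{q\in\CC^N:\sum_j\xi_j\big(\tfrac12|q_j|^2-\lambda\big)=0\text{ for all }\xi\in K\Big\},
\]
and the monotone fibre $L$ is the image of the torus $\{|q_1|^2=\dots=|q_N|^2=2\lambda\}$. The group $H_2(X,L)=\ZZ^N$ has a basis $\beta_1,\dots,\beta_N$ with $\partial\beta_j=\nu_j$. Under this identification the image of $H_2(X)$ is $K$, and $\Lambda=\ZZ^N/K$. By Cho \cite{Cho} and Cho--Oh \cite{ChoOh}, we have $n_{\beta_j}=1$ for each $j$, and all other $n_\beta$ vanish.

In the non-compact case we use almost complex structures that are standard outside a compact set, and $\SY$ is defined using symplectomorphisms that are holomorphic outside a compact set. Here $X$ is projective over an affine variety \cite[Lemma 4.2]{SmithQH}, so it has a proper holomorphic map to some $\CC^m$, and the maximum principle confines holomorphic curves. The Cho--Oh computation, which lifts discs to Blaschke products in $\CC^N$, is unchanged.

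\subsection{Proof of Theorem~\ref{thmToric}}

By Lemma~\ref{lemInv}, a symplectomorphism inducing an element of $\SY$ permutes the $\beta_j$. It preserves the image $K$ of $H_2(X)$, and if it is Hamiltonian then it does so pointwise. Since the $\nu_j$ span $\Lambda$, the permutation determines the element of $\SY$.

Conversely, let $\sigma$ be a permutation, viewed as an element of $\mathrm{U}(N)$. If $\sigma$ preserves $K$ then it normalises $T_K$ and preserves $Z$. It therefore descends to a holomorphic symplectomorphism of $X$, which preserves $L$ and permutes the $\nu_j$ by $\sigma$. If $\sigma$ fixes $K$ pointwise then it lies in the centraliser of $T_K$ in $\mathrm{U}(N)$. This centraliser is the product of the unitary groups of the weight spaces, so is connected. It preserves $Z$ and its moment map is $T_K$-invariant, so its action descends to a Hamiltonian action on $X$. Hence $\sigma$ lies in $\HL$.\qed

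\begin{remark}\label{rmkBlocks}
Put $\nu_j$ and $\nu_l$ in the same \emph{block} if $\xi_j=\xi_l$ for all $\xi\in K$. Theorem~\ref{thmToric} says that $\HL$ is the product of the symmetric groups of the blocks.
\end{remark}

\section{Classification for $n=2$}\label{secClass}

Part \ref{rk0} of Theorem~\ref{thmClass}, and the finiteness in part \ref{rk2}, are contained in Theorem~\ref{thmGeneral}.

\subsection{Proof of Theorem~\ref{thmClass}\ref{rk1}}\label{sscRk1}

Choose a basis $\gamma_1,\gamma_2$ with $B_1\subset\ZZ\gamma_1$, and put $x=z^{\gamma_1}$ and $y=z^{\gamma_2}$. Then $W=\sum_kw_kx^k$, and $I$ is generated by
\[
f=xW'(x)=\sum_kkw_kx^k.
\]
Each $g\in\HL$ preserves $B_1$, and hence the line through $\gamma_1$. So $g=\left(\begin{smallmatrix}\eps&m\\0&\delta\end{smallmatrix}\right)$ with $\eps,\delta\in\{\pm1\}$ and $m\in\ZZ$, and Theorem~\ref{thmJac} says that
\begin{equation}\label{eqDiv}
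f\ \text{ divides }\ x^\eps-x\ \text{ and }\ x^my^\delta-y\ \text{ in }\ZZ[x^{\pm1},y^{\pm1}].
\end{equation}

Suppose that $\HL$ is non-trivial. For $g\neq1$, one of the two binomials in \eqref{eqDiv} is non-zero. As $f$ does not involve $y$, it divides the coefficient of each power of $y$ in this binomial. So $f$ divides a non-zero element of $\ZZ[x^{\pm1}]$ whose coefficients lie in $\{0,\pm1\}$. It follows that $f\neq0$, and that the highest and lowest coefficients of $f$ are $\pm1$. But $kw_k=\pm1$ forces $k=\pm1$ and $w_k=\pm1$. After replacing $\gamma_1$ by $-\gamma_1$ if necessary, $W$ is therefore one of
\[
a\pm x,\qquad a\pm(x+x^{-1}),\qquad a\pm(x-x^{-1}).
\]

Now let $g\in\HL$ be arbitrary. In the first case, invariance of $W$ gives $\eps=1$. In the second and third cases, $\ZZ[x^{\pm1}]/(f)$ is $\ZZ[x]/(x^2-1)$ and $\ZZ[x]/(x^2+1)$ respectively, so $x$ has multiplicative order $2$ and $4$ respectively. By \eqref{eqDiv} we have $\delta=1$, and this order divides both $m$ and $\eps-1$. These conditions define the three groups in the statement.\qed

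\subsection{Proof of Theorem~\ref{thmClass}\ref{rk2}}

Identify $\Lambda$ with $\ZZ[i]$ or $\ZZ[\zeta]$ as in the introduction. If $\HL$ contains multiplication by a root of unity $\eta\neq1$, then Lemma~\ref{lemCoset} shows that $\eta-1$ divides $g(1)-1$ for every $g\in\HL$. So the integer $|\eta-1|^2$ divides $|g(1)-1|^2$. Each of the six excluded groups violates this:
\begin{itemize}
\item For $\gp{2}{t}$, $\gp{4}{}$, and $\gp{4}{d}$, take $\eta=-1$ and $g(1)=i$, and note that $4\nmid2$.
\item For $\gp{6}{}$ and $\gp{6}{d}$, take $\eta=-1$ and $g(1)=\zeta$, and note that $4\nmid3$.
\item For $\gp{3}{e}$, take $\eta=\zeta$ and $g(1)=-1$, and note that $3\nmid4$.
\end{itemize}

The five toric examples are read off from Remark~\ref{rmkBlocks}, as in the following table.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\toprule
$X$ & Normals, grouped into blocks & $\HL$\\
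\midrule
$\operatorname{Bl}_3\CP^2$ & $\{1\},\{-1\},\{\zeta\},\{-\zeta\},\{\zeta^2\},\{-\zeta^2\}$ & $\gp{1}{}$\\
$\CC\times\CP^1$ & $\{1\},\{i,-i\}$ & $\gp{1}{f}$\\
$\CC^2$ & $\{1,i\}$ & $\gp{1}{t}$\\
$\CP^1\times\CP^1$ & $\{1,-1\},\{i,-i\}$ & $\gp{2}{f}$\\
$\CP^2$ & $\{1,\zeta,\zeta^2\}$ & $\gp{3}{v}$\\
\bottomrule
\end{tabular}
\end{center}
In the first row, the relations $\nu+(-\nu)=0$ and $1+\zeta+\zeta^2=0$ separate all six normals.

Finally, if $L$ is a monotone toric fibre and $\HL$ is non-trivial, then $\HL$ contains a transposition of two normals. This has determinant $-1$ on $\ZZ^N$ and is the identity on $K$, so it has determinant $-1$ on $\Lambda=\ZZ^N/K$. Hence $\HL$ is neither $\gp{2}{}$ nor $\gp{3}{}$.\qed

\section{Proof of Theorem~\ref{thmExamples}}\label{secExamples}

In both examples we use the product basis $\gamma_1,\gamma_2$ and the product complex structure. Holomorphic discs project to constants in $T^*S^1$, since the zero section is exact. So $W$ is the superpotential of the toric first factor, namely $x+x^{-1}$ or $x$. Let $(t,\theta)$ be the coordinates on $T^*S^1$.

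\subsection{$\CP^1\times T^*S^1$}

The upper bound on $\HL$ is given by Section~\ref{sscRk1}. Let $(s,\alpha)$ be height and longitude on the sphere, scaled so that $\omega=ds\wedge d\alpha+dt\wedge d\theta$ and $L=\{s=t=0\}$. Consider the symplectomorphisms
\[
\tau(s,\alpha,t,\theta)=(-s,-\alpha,t,\theta)\qquad\text{and}\qquad\Psi(s,\alpha,t,\theta)=(s,\alpha+\theta,t-s,\theta),
\]
both of which preserve $L$. The half-turn $\tau$ is Hamiltonian, and hence so is its conjugate $\Psi\tau\Psi^{-1}$. These two maps act on $\Lambda$ by $\left(\begin{smallmatrix}-1&0\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}-1&2\\0&1\end{smallmatrix}\right)$, which generate the required group. (Brendel \cite{Brendel} obtains these involutions from symmetric probes, while \cite{ASW} works with $\Psi^2$.)

\subsection{$\CC\times T^*S^1$}

As in \cite{ASW}, the obstruction here is soft. Let $\vartheta$ be the standard primitive of $\omega$. Hamiltonian diffeomorphisms preserve the integrals of $\vartheta$ around loops and act trivially on $H_1(X)$. So $\HL$ preserves the map $\Lambda\to\RR\oplus H_1(X)$ given by $\gamma\mapsto(\int_\gamma\vartheta,[\gamma])$. This map is injective, so $\HL$ is trivial.\qed

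\section{Higher dimensions}\label{secHigher}

It remains to prove Theorem~\ref{thmThree}, so let $n=3$ and let $\HL$ be finite. Following \cite{ASW}, we distinguish two cases.

Suppose that $-1\in\HL$. By Lemma~\ref{lemCoset} every $g\in\HL$ is congruent to $1$ modulo $2$, so $g^2\equiv1$ modulo $4$. An integer matrix of finite order that is congruent to $1$ modulo $4$ is the identity, by Minkowski's lemma \cite[Chapter IX]{Newman}. So $g^2=1$ for all $g$. The elements of $\HL$ therefore commute and are simultaneously diagonalisable, and $\HL$ embeds in $S_2^3$.

Suppose instead that $-1\notin\HL$. Then $g\mapsto(\det g)g$ embeds $\HL$ in $\operatorname{SL}(3,\ZZ)$, and hence, after averaging an inner product, in $\operatorname{SO}(3)$. Traces are integers, so all elements have order $1$, $2$, $3$, $4$, or $6$. The finite subgroups of $\operatorname{SO}(3)$ are the cyclic and dihedral groups, $A_4$, $S_4$, and $A_5$. Thus $\HL$ embeds in $S_4$, which contains the dihedral group of order $8$, or in the dihedral group of order $12$, which is $S_3\times S_2$.\qed

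\end{document}
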